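\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Open Question}

\def\R{\mathbb{R}}
\def\LL{\mathcal{L}}
\def\M{\mathcal{M}}
\def\TT{\mathcal{T}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Colorful topes in simple oriented matroids \\ and in partial cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cho, Lee, and Meunier proved that $n$ topes of a uniform oriented matroid with $n$ elements admit a colorful tope, that is, a tope agreeing with each of them on a distinct element, provided that they all agree on some element. They asked under what conditions this conclusion holds in general. We answer their question completely, and show that uniformity is not needed: {\em Any $n$ topes of a simple oriented matroid with $n$ elements admit a colorful tope.} For arbitrary oriented matroids, we give the optimal bound on the number of topes that have to be left out, in terms of the size of the largest parallel class.

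These results follow from a theorem on arbitrary square sign matrices: there are always two rows such that every geodesic of the cube between them passes through a diagonal of the matrix, up to a permutation of the rows. This theorem also yields a characterization of partial cubes and a polynomial-time algorithm for finding a colorful tope.
\end{abstract}

\maketitle

\section{Introduction}

B\'ar\'any's colorful Carath\'eodory theorem~\cite{barany} is the model for a large family of results in discrete geometry. It reads: {\em If the origin of $\R^d$ lies in the convex hull of each of $d+1$ sets, then it lies in the convex hull of some $d+1$ points, one from each set.} Kalai and Meshulam~\cite{km} replaced the colors by a matroid, and Holmsen~\cite{holmsen} replaced the points by an oriented matroid. The few notions from oriented matroid theory that we need are recalled in Section~\ref{sec:om}.

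Cho, Lee, and Meunier~\cite{clm} added two theorems to this family. One concerns circuits and extends the conic form of B\'ar\'any's theorem to oriented matroids. A version of it with a matroid constraint has since been obtained by Blagojevi\'c, Karasev, and Zsigri~\cite{bkz}. The other concerns topes, and is the subject of the present paper.

Let $T_1,\ldots,T_n$ be sign vectors indexed by $[n]$, not necessarily distinct. We call a sign vector $x$ {\em colorful} if there is a permutation $\pi$ of $[n]$ such that $x(j)=T_{\pi(j)}(j)$ for all $j\in[n]$. When the $T_i$ are topes of a uniform oriented matroid of rank $r$ on $[n]$, Cho, Lee, and Meunier show that a colorful tope exists in each of the following cases:
\begin{itemize}
\item all the $T_i$ agree on some element~\cite[Theorem~1.3]{clm};
\item there are at most $r$ distinct topes among the $T_i$~\cite[Theorem~1.4]{clm};
\item $r=2$~\cite[Theorem~1.5]{clm}.
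\end{itemize}
They observe that a colorful tope may fail to exist when $r=1$, or when the oriented matroid is not uniform, and they ask under what conditions it exists in the uniform case~\cite[Open Question~1]{clm}. We are not aware of any later progress on this question.

Our main result needs no condition on the topes, and only excludes the most degenerate oriented matroids. Recall that an oriented matroid is {\em simple} if it has no loop and no two parallel (or antiparallel) elements.

\begin{theorem}\label{thm:simple}
Consider a simple oriented matroid on $[n]$. Every collection of $n$ topes $T_1,\ldots,T_n$ admits a colorful tope.
\end{theorem}

Uniform oriented matroids of rank at least two are simple. In rank one, the only two topes are opposite, so a colorful tope exists only if the $T_i$ are all equal. The question of~\cite{clm} has therefore the following answer, which contains the three results listed above.

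\begin{corollary}\label{cor:uniform}
Consider a uniform oriented matroid of rank $r\geq 1$ on $[n]$. Topes $T_1,\ldots,T_n$ admit a colorful tope if and only if $r\geq 2$ or they are all equal.
\end{corollary}

In the realizable case, Theorem~\ref{thm:simple} says that, given $n$ distinct linear hyperplanes and $n$ points avoiding them, one can match the hyperplanes with the points and find a further point lying, for each hyperplane, on the same side as the point matched with it. No general position is required. This statement and some of its consequences, for alternating words and for orientations of graphs, are discussed in Section~\ref{sec:appl}.

Parallel elements are a genuine obstruction, and their effect can be measured exactly.

\begin{theorem}\label{thm:defect}
Let $p$ be a positive integer, and consider an oriented matroid on $[n]$ whose parallel classes have at most $p$ elements each. For every collection of $n$ topes $T_1,\ldots,T_n$, there is a tope agreeing with at least $n-\lfloor p/2\rfloor$ of them on distinct elements. This bound is best possible for every $p$ and in every positive rank.
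\end{theorem}

Theorems~\ref{thm:simple} and~\ref{thm:defect} are proved in Section~\ref{subsec:proof-om}. They are deduced from a statement in which oriented matroids do not appear. A {\em path} in the cube $\{+,-\}^n$ is a sequence of sign vectors in which consecutive terms differ in exactly one coordinate. It is a {\em geodesic} if no coordinate changes twice. The {\em interval} $[X,Y]$ is the set of sign vectors in $\{+,-\}^n$ that agree, on each coordinate, with $X$ or with $Y$. It contains all geodesics from $X$ to $Y$.

\begin{theorem}\label{thm:pair}
For every collection of $n$ sign vectors $T_1,\ldots,T_n\in\{+,-\}^n$, there are indices $a$ and $b$, possibly equal, such that every path from $T_a$ to $T_b$ within $[T_a,T_b]$ contains a colorful sign vector. In particular, so does every geodesic from $T_a$ to $T_b$.
\end{theorem}

The first two results of~\cite{clm} listed above are proved with a topological lemma of Sperner--Meshulam type. It is applied to a complex that is contractible when the topes agree on an element, but only $(r-2)$-connected otherwise, and this is the source of the restrictions. The proof of Theorem~\ref{thm:pair}, given in Section~\ref{subsec:proof-pair}, uses no topology. To each sign vector that is not colorful, Hall's theorem attaches an obstruction, which is a set of indices. The key step, carried out in Section~\ref{subsec:tree}, is to show that all these obstructions are subtrees of a single tree on $[n]$. Unless some $T_i$ is already colorful, the pair $\{a,b\}$ is then found as an edge of this tree.

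A subset $H$ of $\{+,-\}^n$ is {\em isometric} if any two of its members are joined by a geodesic contained in $H$. The graphs induced by such sets are known as {\em partial cubes}; see~\cite{ovchinnikov}. They include trees, median graphs, and the tope graphs of simple complexes of oriented matroids~\cite{bck}. By Theorem~\ref{thm:pair}, the conclusion of Theorem~\ref{thm:simple} holds for all isometric sets. If it is required on every face of the cube, it holds for no other set. (A {\em face} is obtained by fixing some coordinates; the others are {\em free}.)

\begin{theorem}\label{thm:partial}
A subset $H$ of $\{+,-\}^n$ is isometric if and only if, for every face $Q$ with $d\geq 1$ free coordinates and all $T_1,\ldots,T_d\in H\cap Q$, some member of $H\cap Q$ agrees with each $T_i$ on a distinct free coordinate.
\end{theorem}

The proof is given in Section~\ref{subsec:discussion}. In view of~\cite{km,holmsen,bkz}, one may also wish to replace the colors of Theorem~\ref{thm:simple} by a matroid. Our argument does not do this, and we leave it as a question. Theorem~\ref{thm:simple} is the case of a partition matroid whose $i$th class is a copy of $T_i$.

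\begin{question}
Consider a simple oriented matroid on $[n]$, and a matroid $N$ of rank $n$ whose elements have labels in $[n]\times\{+,-\}$. Say that a set of elements of $N$ {\em carries} a tope $T$ if its labels include $(j,T(j))$ for all $j\in[n]$. If every cocircuit of $N$ carries a tope, does some basis of $N$ carry a tope?
\end{question}

\section{Background on oriented matroids}\label{sec:om}

Everything in this section is standard, and can be found in the book by Bj\"orner et al.~\cite{om}.

\subsection{Fundamental notions}

Let $X,Y\in\{+,-,0\}^n$. They {\em agree} on $j$ if $X(j)=Y(j)$. Their {\em separation set} is $S(X,Y)=\{j\colon X(j)=-Y(j)\neq 0\}$. Their {\em composition} $X\circ Y$ takes the value $X(j)$ at $j$ if $X(j)\neq 0$, and the value $Y(j)$ otherwise.

An {\em oriented matroid} $\M$ on $[n]$ is given by its set $\LL\subseteq\{+,-,0\}^n$ of {\em covectors}, subject to the following axioms~\cite[Section~4.1]{om}:
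\begin{enumerate}[label=(L\arabic*)]
\item $0\in\LL$, and $-X\in\LL$ whenever $X\in\LL$;
\item\label{compo} $X\circ Y\in\LL$ whenever $X,Y\in\LL$;
\item\label{elim} for all $X,Y\in\LL$ and $e\in S(X,Y)$, there is a $Z\in\LL$ such that $Z(e)=0$ and $Z(j)=(X\circ Y)(j)$ for all $j\notin S(X,Y)$.
\end{enumerate}
For instance, the sign vectors of the points in the row space of a real matrix of rank $r$ are the covectors of a {\em realizable} oriented matroid of rank $r$.

A {\em loop} is an element on which all covectors vanish. The {\em topes} are the covectors that vanish only on loops. Two elements other than loops are {\em parallel} if the same covectors vanish on them; we do not distinguish between parallel and antiparallel elements. The classes of this equivalence relation are the {\em parallel classes}. Loops and pairs of parallel elements are the circuits of size one and two of the underlying matroid. An oriented matroid of rank $r$ is {\em uniform} if all its circuits have size $r+1$. It is then simple as soon as $r\geq 2$.

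\subsection{Topes and geodesics}

The only property of oriented matroids used in our proofs is the following well-known one; see~\cite[Section~4.2]{om}. It implies that the topes of a simple oriented matroid form an isometric set. We include its short proof.

\begin{lemma}\label{lem:gallery}
For any two topes $T$ and $T'$, there are topes $T=X_0,X_1,\ldots,X_m=T'$ such that the sets $S(X_{k-1},X_k)$ form a partition of $S(T,T')$, and each of them is contained in a parallel class.
\end{lemma}

\begin{proof}
We use induction on the size of $S=S(T,T')$. There is nothing to prove if $S$ is empty or contained in a parallel class. Otherwise, there are $e,g\in S$ and a covector $Y$ with $Y(e)=0$ and $Y(g)\neq 0$. By~\ref{elim}, some covector $Z$ vanishes on $e$ and agrees with $T$ and $T'$ outside $S$. The covector $Z'=Z\circ Y$ has the same two properties, and $Z'(g)\neq 0$.

Set $X=Z'\circ T'$ if $Z'(g)=T(g)$, and $X=Z'\circ T$ otherwise. Then $X$ is a tope that agrees with $T$ and $T'$ outside $S$. Moreover, it agrees with $T$ on one of $e,g$, and with $T'$ on the other. Hence $S(T,X)$ and $S(X,T')$ partition $S$ into two non-empty sets, and induction applies to both pairs.
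\end{proof}

\section{Proofs of Theorems~\ref{thm:simple}, \ref{thm:defect}, \ref{thm:pair}, and~\ref{thm:partial}}

In Sections~\ref{subsec:tree} to~\ref{subsec:proof-pair}, we fix arbitrary sign vectors $T_1,\ldots,T_n\in\{+,-\}^n$. To keep the two roles of $[n]$ apart, we speak of an {\em index} $i$ and of a {\em coordinate} $j$ in the expression $T_i(j)$.

\subsection{A tree lemma}\label{subsec:tree}

Let $I$ be a non-empty set of indices. A coordinate $j$ {\em splits} $I$ if the signs $T_i(j)$ for $i\in I$ are not all equal. Set
\[
f(I)=|I|-\bigl|\{j\in[n]\colon j\text{ splits }I\}\bigr|\,.
\]
A non-empty set $K$ of indices is {\em critical} if $f(K)\geq 1$ and $f(J)<f(K)$ for every $J\supsetneq K$. Our goal is the following lemma.

\begin{lemma}\label{lem:tree}
There is a tree with vertex set $[n]$ in which every critical set induces a connected subgraph.
\end{lemma}

In other words, the critical sets form a hypertree. Hypertrees are characterized by the Helly property and the chordality of their intersection graph~\cite{flament,slater}. We do not use this characterization, but the proof below is in its spirit: a shortest cycle of sets is ruled out. This is done with the second of the next two inequalities. The first one is the usual supermodular inequality for intersecting sets.

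\begin{lemma}\label{lem:ineq}
The function $f$ has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{super} If $I\cap J\neq\varnothing$, then $f(I\cup J)+f(I\cap J)\geq f(I)+f(J)$.
\item\label{cycle} Let $I_0,\ldots,I_m$, with $m\geq 2$, be sets such that $I_0\cap I_1,\ldots,I_{m-1}\cap I_m$, and $I_m\cap I_0$ are non-empty, and such that no index belongs to three of them. Let $U$ be their union, and let $D$ be the set of indices belonging to two of them. Then
\[
f(U)+f(D)\geq\sum_{k=0}^m f(I_k)\,.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $|I\cup J|+|I\cap J|=|I|+|J|$ in~\ref{super}, and $|U|+|D|=\sum_k|I_k|$ in~\ref{cycle}. So it suffices to check, in both cases, that each coordinate $j$ splits at least as many sets on the right-hand side as on the left-hand side. We repeatedly use that if $j$ splits neither of two intersecting sets, then it does not split their union.

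For~\ref{super}, if $j$ splits $I\cup J$, then it splits $I$ or $J$, and if it splits $I\cap J$, then it splits both.

For~\ref{cycle}, if $j$ splits none of the $I_k$, then it splits neither $U$ nor $D$. Suppose that it splits exactly one of them. The other $m$ sets can be ordered so that consecutive ones intersect, hence $j$ does not split their union. This union contains $D$, so $j$ does not split $D$. Finally, if $j$ splits at least two of the $I_k$, there is nothing to check.
\end{proof}

\begin{lemma}\label{lem:closure}
Let $K$ be a critical set, and let $I$ be a non-empty subset of $K$. Then there is a critical set $K'$ such that $I\subseteq K'\subseteq K$ and $f(K')\geq f(I)$.
\end{lemma}

\begin{proof}
Among the sets containing $I$, let $K'$ maximize $f$ and, subject to this, have maximum size. Then $f(K')\geq f(I)$ and $f(K')\geq f(K)\geq 1$, and $K'$ is critical. If $K'$ were not contained in $K$, we would have $f(K\cup K')<f(K)$. Lemma~\ref{lem:ineq}\ref{super} would then give $f(K\cap K')>f(K')$, which is impossible since $K\cap K'$ contains $I$.
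\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
List the critical sets as $K_1,\ldots,K_\ell$ so that $f(K_1)\geq\cdots\geq f(K_\ell)$. Starting from the edgeless graph $F_0$, we build forests $F_0\subseteq F_1\subseteq\cdots\subseteq F_\ell$ on $[n]$ such that, for every $q$:
\begin{enumerate}[label=(\roman*)]
\item\label{inv1} each of $K_1,\ldots,K_q$ induces a connected subgraph of $F_q$;
\item\label{inv2} each edge of $F_q$ is contained in one of $K_1,\ldots,K_q$.
\end{enumerate}
Any tree on $[n]$ containing $F_\ell$ is then as required.

Suppose that $F=F_{q-1}$ has been built. Write $K=K_q$ and $t=f(K)\geq 1$, and call the sets $K_1,\ldots,K_{q-1}$ {\em old}. Every old set $L$ satisfies $f(L)\geq t$, and every critical set $L$ with $f(L)>t$ is old. Call {\em blocks} the vertex sets of the components of the subgraph of $F$ induced by $K$. We are going to show that distinct blocks lie in distinct components of $F$. This suffices, because we can then connect the blocks by adding edges within $K$ without creating a cycle, and this gives $F_q$.

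\smallskip
\noindent{\em Claim 1. A non-empty set $S$ with $f(S)>t$ meets at most one block.}
We may assume that $S$ meets $K$. Since $K$ is critical, $f(S\cup K)\leq f(K)$, and Lemma~\ref{lem:ineq}\ref{super} gives $f(S\cap K)\geq f(S)>t$. By Lemma~\ref{lem:closure}, there is a critical set $K'$ with $S\cap K\subseteq K'\subseteq K$ and $f(K')>t$. This set is old. By~\ref{inv1}, it is connected in $F$, and hence contained in one block.

\smallskip
\noindent{\em Claim 2. An old set $L$ meets at most one block.}
We may assume that $L$ meets $K$. Since $K$ is critical, $L\neq K$, and $f(L)\geq f(K)$, the set $K$ is not contained in $L$. Since $L$ is critical, it follows that $f(L\cup K)<f(L)$. Lemma~\ref{lem:ineq}\ref{super} gives $f(L\cap K)>t$, and Claim~1 applies to $L\cap K$.

\smallskip
Suppose now, for a contradiction, that a path of $F$ joins two distinct blocks. By~\ref{inv2}, there is a sequence $L_1,\ldots,L_m$ of old sets in which consecutive sets intersect, and such that $L_1$ meets a block $A$ and $L_m$ meets a block $B\neq A$. Choose such a sequence with $m$ as small as possible, over all pairs of distinct blocks. By Claim~2, we have $m\geq 2$, as well as $L_1\cap K\subseteq A$ and $L_m\cap K\subseteq B$.

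By minimality, $L_k\cap L_{k'}=\varnothing$ whenever $|k-k'|\geq 2$. Also $L_k\cap K=\varnothing$ for $1<k<m$. Indeed, a block met by $L_k$ would differ from $A$ or from $B$, so that $L_1,\ldots,L_k$ or $L_k,\ldots,L_m$ would be a shorter sequence. Finally, $L_1\cap L_m\cap K\subseteq A\cap B=\varnothing$. Thus no index belongs to three of the sets $K,L_1,\ldots,L_m$, and Lemma~\ref{lem:ineq}\ref{cycle} applies to them. With its notation, we get
\[
f(U)+f(D)\geq(m+1)t\,.
\]
The set $U$ contains $K$, so $f(U)\leq t$. Therefore $f(D)\geq mt>t$. But $D$ contains $L_1\cap K$ and $L_m\cap K$, and hence meets both $A$ and $B$. This contradicts Claim~1.
\end{proof}

\subsection{Sign vectors that are not colorful}

For $x\in\{+,-\}^n$ and a set $I$ of indices, let
\[
N_x(I)=\{j\in[n]\colon T_i(j)=x(j)\text{ for some }i\in I\}\qquad\text{and}\qquad\delta_x(I)=|I|-|N_x(I)|\,.
\]
By Hall's marriage theorem~\cite{hall}, $x$ is colorful if and only if $\delta_x(I)\leq 0$ for all $I$. When $x$ is not colorful, let $K(x)$ be a set that maximizes $\delta_x$ and, subject to this, has maximum size. (This is the extremal set familiar from the Dulmage--Mendelsohn decomposition~\cite{dm}.) We have $\delta_x(K(x))\geq 1$, and in particular $K(x)$ is not empty.

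\begin{lemma}\label{lem:hall}
Suppose that $x\in\{+,-\}^n$ is not colorful.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{sep} There is a coordinate $j$ such that $T_i(j)\neq x(j)$ for all $i\in K(x)$.
\item\label{crit} The set $K(x)$ is critical.
\item\label{adj} If $y$ is not colorful and differs from $x$ in exactly one coordinate, then $K(x)\cap K(y)\neq\varnothing$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~\ref{sep}, note that $|N_x(K(x))|<|K(x)|\leq n$, and take $j$ outside $N_x(K(x))$.

For~\ref{crit}, given a non-empty set $I$, let $c(I)$ be the number of coordinates on which all the $T_i$ with $i\in I$ agree with $x$. The set $N_x(I)$ is the disjoint union of these coordinates and of those that split $I$. Hence
\[
f(I)=\delta_x(I)+c(I)\,.
\]
In particular, $f(K(x))\geq 1$. If $J\supsetneq K(x)$, then $\delta_x(J)<\delta_x(K(x))$ by the choice of $K(x)$, and clearly $c(J)\leq c(K(x))$. Thus $f(J)<f(K(x))$.

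For~\ref{adj}, the sets $N_x(I)$ and $N_y(I)$ differ in at most one coordinate for every $I$. Therefore $\delta_x(K(y))\geq\delta_y(K(y))-1\geq 0$. If $K(x)$ and $K(y)$ were disjoint, we would have
\[
\delta_x\bigl(K(x)\cup K(y)\bigr)\geq\delta_x(K(x))+\delta_x(K(y))\geq\delta_x(K(x))\,.
\]
Since $K(y)$ is not empty, this would contradict the choice of $K(x)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pair}}\label{subsec:proof-pair}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
If some $T_a$ is colorful, take $b=a$. Assume from now on that none of the $T_i$ is colorful. Let $\TT$ be a tree given by Lemma~\ref{lem:tree}. By Lemma~\ref{lem:hall}\ref{crit}, the set $K(x)$ is connected in $\TT$ for every $x$ that is not colorful.

Let $i$ be an index. By Lemma~\ref{lem:hall}\ref{sep}, the set $K(T_i)$ does not contain $i$, so it lies in a single component of $\TT-i$. Let $e_i$ be the edge of $\TT$ joining $i$ to this component. There are $n$ indices and only $n-1$ edges, hence $e_a=e_b$ for some $a\neq b$. This edge is $\{a,b\}$. Its removal cuts $\TT$ into two trees, with vertex sets $V_a\ni a$ and $V_b\ni b$, and we have
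\begin{equation}\label{eq:ends}
K(T_a)\subseteq V_b\qquad\text{and}\qquad K(T_b)\subseteq V_a\,.
\end{equation}

Suppose that $T_a=x_0,x_1,\ldots,x_m=T_b$ is a path within $[T_a,T_b]$ that contains no colorful sign vector. On each coordinate, $x_k$ agrees with $T_a$ or with $T_b$. By Lemma~\ref{lem:hall}\ref{sep}, the set $K(x_k)$ therefore does not contain both $a$ and $b$. Being connected in $\TT$, it is contained in $V_a$ or in $V_b$. By Lemma~\ref{lem:hall}\ref{adj}, the sets $K(x_{k-1})$ and $K(x_k)$ intersect, so they are contained in the same one. Hence $K(x_0)$ and $K(x_m)$ are contained in the same one, which contradicts~\eqref{eq:ends}.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:simple} and~\ref{thm:defect}}\label{subsec:proof-om}

Theorem~\ref{thm:simple} is contained in the case $p=1$ of Theorem~\ref{thm:defect}, so only the latter needs a proof.

\begin{proof}[Proof of Theorem~\ref{thm:defect}]
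All topes agree on the loops. Replacing their zero entries by $+$, we may thus regard them as members of $\{+,-\}^n$. Let $a$ and $b$ be given by Theorem~\ref{thm:pair}, and let $T_a=X_0,\ldots,X_m=T_b$ be topes as in Lemma~\ref{lem:gallery}. For each $k$, go from $X_{k-1}$ to $X_k$ by changing the coordinates in $S(X_{k-1},X_k)$ one at a time. This takes at most $p$ steps. Altogether, we obtain a geodesic from $T_a$ to $T_b$, each term of which differs from some $X_k$ in at most $\lfloor p/2\rfloor$ coordinates. One of these terms is colorful, and the corresponding tope $X_k$ agrees with at least $n-\lfloor p/2\rfloor$ of the $T_i$ on distinct elements.

To see that the bound is best possible, we adapt the rank-one example of~\cite{clm}. Let $r\geq 1$ and $n=rp$, and consider the $r\times n$ matrix whose columns are $p$ copies of each unit vector. Its oriented matroid has rank $r$ and has $r$ parallel classes of size $p$. The topes are the members of $\{+,-\}^n$ that are constant on each class. Set $h=\lfloor p/2\rfloor$, and take $h$ copies of $(+,\ldots,+)$ and $n-h$ copies of $(-,\ldots,-)$. A tope with $s$ positive entries agrees with at most
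\[
\min(s,h)+\min(n-s,n-h)=n-|s-h|
\]
of them on distinct elements. Since $s$ is a multiple of $p$, we have $|s-h|\geq h$.
\end{proof}

\subsection{Discussion around Theorem~\ref{thm:partial}}\label{subsec:discussion}

An oriented matroid that is not simple may still satisfy the conclusion of Theorem~\ref{thm:simple}. For example, if the topes are the four sign vectors of the form $(s,s,s')$, then among any three topes two agree on the first two elements, and a colorful tope exists. However, the conclusion fails for the restriction to two parallel elements, while every restriction of a simple oriented matroid is simple. Among loop-free oriented matroids, the simple ones are thus exactly those whose restrictions all satisfy the conclusion. Theorem~\ref{thm:partial} is the analogous statement for arbitrary sets of sign vectors.

\begin{proof}[Proof of Theorem~\ref{thm:partial}]
Suppose that $H$ is isometric, and let $T_1,\ldots,T_d\in H\cap Q$. Identify $Q$ with $\{+,-\}^d$ by keeping only the free coordinates, and let $a$ and $b$ be given by Theorem~\ref{thm:pair}. Some geodesic from $T_a$ to $T_b$ is contained in $H$. It is also contained in $Q$, and one of its terms is as required.

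Conversely, suppose that the condition holds, and let $T,T'\in H$ differ in $d\geq 1$ coordinates. Apply the condition to the face $Q=[T,T']$, with $d-1$ copies of $T$ and one copy of $T'$. We get a member of $H$ that differs from $T$ in exactly one coordinate, and from $T'$ in exactly $d-1$ coordinates. By induction on $d$, there is a geodesic from $T$ to $T'$ in $H$.
\end{proof}

\section{Hyperplanes, alternating words, and orientations}\label{sec:appl}

\subsection{Points and hyperplanes}

In the realizable case, Theorem~\ref{thm:pair} also tells where to look for a colorful tope, and it applies to affine hyperplanes as well as to linear ones.

\begin{corollary}\label{cor:hyper}
Let $H_1,\ldots,H_n$ be distinct affine hyperplanes in $\R^d$, and let $p_1,\ldots,p_n$ be points lying on none of them. Then there are a point $q$ and a permutation $\pi$ of $[n]$ such that $q$ and $p_{\pi(j)}$ lie strictly on the same side of $H_j$ for every $j$. If no segment joining two of the $p_i$ meets the intersection of two of the hyperplanes, then $q$ can be chosen on one of these segments.
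\end{corollary}

\begin{proof}
The intersection of two of the hyperplanes is empty or has codimension two. After a small generic perturbation of the points, we may thus assume that the hypothesis of the last sentence holds. Choose a positive side for each $H_j$, and let $T_i$ be the sign vector of $p_i$. The segment from $p_a$ to $p_b$ crosses the hyperplanes one at a time, and each of them at most once. The sign vectors of the regions that it visits therefore form a geodesic from $T_a$ to $T_b$, and Theorem~\ref{thm:pair} applies.
\end{proof}

\subsection{Alternating words}

The {\em alternation number} of a word on the alphabet $\{+,-\}$ is one more than its number of sign changes. The case $r=2$ of the next statement is~\cite[Theorem~4.1]{clm}, and the other cases were left open there.

\begin{corollary}
Let $r\geq 2$, and let $w^1,\ldots,w^n$ be words of length $n$ on $\{+,-\}$ with alternation number at most $r$. Then there is a permutation $\pi$ of $[n]$ such that $w_1^{\pi(1)}w_2^{\pi(2)}\cdots w_n^{\pi(n)}$ has alternation number at most $r$.
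\end{corollary}

\begin{proof}
The words with alternation number at most $r$ are exactly the sign sequences of $P(1),\ldots,P(n)$, where $P$ is a real polynomial of degree less than $r$ with no root in $[n]$. Since $r\geq 2$, the equations $P(j)=0$ define distinct hyperplanes in the space of polynomials of degree less than $r$. Apply Corollary~\ref{cor:hyper}.
\end{proof}

\subsection{Orientations of graphs}

The oriented matroids arising from graphs are rarely uniform, so the next statement uses the full generality of the results above.

\begin{corollary}
Let $G$ be a graph with $n$ edges, and let $O_1,\ldots,O_n$ be orientations of $G$. Call an orientation colorful if it agrees with each $O_i$ on a distinct edge.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $G$ is simple and every $O_i$ is acyclic, then some colorful orientation is acyclic.
\item If $G$ is $3$-edge-connected and every $O_i$ is strongly connected, then some colorful orientation is strongly connected.
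\end{enumerate}
\end{corollary}

\begin{proof}
The acyclic orientations correspond to the regions of the hyperplanes $z_u=z_v$ in $\R^{V(G)}$, where $uv$ ranges over the edges. These hyperplanes are distinct when $G$ is simple.

The strongly connected orientations of a connected graph are those that support a circulation with positive value on every edge. They thus correspond to the regions of the hyperplanes $\varphi(e)=0$ in the space of circulations $\varphi$. When $G$ is $3$-edge-connected, any edge lies on a cycle that avoids any other given edge, so these are indeed distinct hyperplanes.

In both cases, Corollary~\ref{cor:hyper} applies.
\end{proof}

\subsection{Finding a colorful tope}

Theorem~\ref{thm:pair} makes Theorem~\ref{thm:simple} algorithmic. Suppose that we can test whether a sign vector is a tope; for an oriented matroid given by a rational matrix, this is a linear program. By Lemma~\ref{lem:gallery}, every tope other than $T_b$ is adjacent in the cube to a tope that is closer to $T_b$. A geodesic of topes from $T_a$ to $T_b$ can therefore be built greedily with at most $n^2$ tests. We build one for each pair $(a,b)$, and check each of its terms for colorfulness by computing a maximum bipartite matching. By Theorem~\ref{thm:pair}, one of these $O(n^3)$ checks succeeds. A colorful tope is thus found in polynomial time, with polynomially many tests.

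\end{document}
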